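\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Vertex posets and nestohedra]{Generalized permutohedra whose vertex posets are rooted forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generalized permutohedron has the normal fan of a nestohedron if and only if all of its vertex posets are rooted forests. This answers a question asked by Postnikov, Reiner and Williams \cite{prw} in 2008. The proof applies to fans that are not assumed to be polytopal, and it classifies the triangulations of a simplex that are refined by the barycentric subdivision. We also show that nestohedra can be recognized from their two-dimensional faces.
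\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized permutohedron} is a polytope in $\R^n$ each of whose edges is parallel to a difference $e_i-e_j$ of standard basis vectors (see \cite{po} and \cite{prw}). The \emph{nestohedra} $P_B$, indexed by the building sets $B$ on $[n]=\{1,\dots,n\}$, are examples (see Section 2). They include the permutohedron, the associahedron and all graph-associahedra.

A partial order $Q$ on $[n]$ determines the cone
$$\sigma_Q:=\{x\in\R^n \mid x_i\le x_j \hbox{ whenever } i\le_Q j\}.$$
The outer normal cone of a generalized permutohedron $P$ at a vertex $v$ has the form $\sigma_{Q_v}$ for a unique poset $Q_v$, the \emph{vertex poset} of $v$ \cite[Section 3]{prw}. We write $\cQ(P)$ for the set of vertex posets of $P$, so that knowing $\cQ(P)$ is the same as knowing the normal fan. A poset is a \emph{rooted forest} if each of its elements is covered by at most one element.

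The vertex posets of a nestohedron are rooted forests. Postnikov, Reiner and Williams \cite[Section 8]{prw} asked whether this property characterizes nestohedra. The positive answer is recorded as a conjecture by Bastidas, G\'elinas, Pilaud, Poullot, Sack and Tzanaki. In terms of normal fans it reads as follows.

\begin{conj}\label{mainconj}
\cite{prw}, \cite[Conjecture 2.21]{bgp}. If every vertex poset of a generalized permutohedron $P$ is a rooted forest, then $P$ has the same normal fan as a nestohedron.
\end{conj}

It is proved in \cite{bgp} when $P$ is a deformation of Loday's associahedron. We prove it in general.

\begin{thm}\label{mainthm}
A generalized permutohedron $P\subseteq\R^n$ has the same normal fan as a nestohedron $P_B$ if and only if all of its vertex posets are rooted forests. The building set $B$ is then unique, and it consists of the principal order ideals of the vertex posets.
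\end{thm}

Our argument needs much less than a polytope. Let $\Delta$ be the simplex with vertices $e_1,\dots,e_n$, and put
$$\Delta(Q):=\{x\in\Delta \mid x_i\ge x_j \hbox{ whenever } i\le_Q j\}=\Delta\cap(-\sigma_Q).$$
Call a set $\cQ$ of posets on $[n]$ a \emph{poset subdivision} if the polytopes $\Delta(Q)$, $Q\in\cQ$, cover $\Delta$ and any two of them meet in a common face. This holds whenever the $\sigma_Q$ are the maximal cones of a complete fan, and in particular it holds for $\cQ(P)$.

\begin{thm}\label{subdivthm}
For a poset subdivision $\cQ$ the following are equivalent:
\begin{enumerate}
\item every $Q\in\cQ$ is a rooted forest,
\item every cell $\Delta(Q)$, $Q\in\cQ$, is a simplex,
\item $\cQ=\cQ(P_B)$ for some building set $B$ on $[n]$.
\end{enumerate}
This gives a bijection between the building sets on $[n]$ and the triangulations of $\Delta$ that are refined by its barycentric subdivision.
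\end{thm}

A complete fan with maximal cones of the form $\sigma_Q$ need not be the normal fan of any polytope \cite{mpssw}. Theorem \ref{subdivthm} shows that it is one when the posets are rooted forests.

The method is to attach a building set $B(\cQ)$ to every poset subdivision $\cQ$, and to show that its nestohedron gives the coarsest refinement of $\cQ$ by a nestohedron. The elements of $B(\cQ)$ are analogues of the inseparable sets of a submodular function \cite{ed}, and of the connected flats of a matroid, whose role as a building set is studied by Feichtner and Sturmfels \cite{fs}. Here the condition that cells meet in faces takes the place of submodularity.

The paper is arranged as follows. Section 2 collects the facts that we use about posets and nestohedra. In Section 3 we construct $B(\cQ)$ and prove Theorems \ref{mainthm} and \ref{subdivthm}. In Section 4 we derive a criterion in terms of two-dimensional faces, apply it to Minkowski sums of simplices, and give examples showing that the theorems are sharp.

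\section{Preliminaries}

Let $Q$ be a poset on $[n]$. An \emph{ideal} of $Q$ is a set $S\subseteq[n]$ such that $j\in S$ and $i\le_Q j$ imply $i\in S$. The ideals $Q_{\le j}:=\{i \mid i\le_Q j\}$ are \emph{principal}. The \emph{components} of $S$ in $Q$ are the connected components of the graph on $S$ that joins comparable elements, and $S$ is \emph{connected} in $Q$ if it has exactly one component. If $S$ is an ideal and $C\subseteq S$, then $C$ is a union of components of $S$ if and only if $C$ and $S-C$ are both ideals.

\begin{lemma}\label{forestlem}
The following are equivalent:
\begin{enumerate}
\item $Q$ is a rooted forest,
\item for each $i$, the set $\{j \mid j\ge_Q i\}$ is a chain,
\item every connected ideal of $Q$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$: Every element above $i$ is reached from $i$ by a sequence of cover relations, and at each step there is at most one choice.

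$(2)\Rightarrow(3)$: Each element $i$ of an ideal $S$ lies weakly below exactly one maximal element $m(i)$ of $S$, and $m$ takes the same value on comparable elements. If $S$ is connected then $m$ is constant, so $S$ is principal.

$(3)\Rightarrow(1)$: If distinct elements $j$ and $k$ cover $i$, then $Q_{\le j}\cup Q_{\le k}$ is a connected ideal with two maximal elements.
\end{proof}

For a nonempty set $S\subseteq[n]$, let $\Delta_S$ be the convex hull of $\{e_i \mid i\in S\}$, and let $b_S$ be its barycenter. Note that $b_S\in\Delta(Q)$ if and only if $S$ is an ideal of $Q$. If $\emptyset\ne C\subsetneq S$ then
\begin{equation}\label{bary}
b_S=\frac{|C|}{|S|}\,b_C+\frac{|S-C|}{|S|}\,b_{S-C}.
\end{equation}

We identify a permutation $w=w_1\cdots w_n$ with the chain $w_1<\cdots<w_n$. The polytopes $\Delta(w)$ are the maximal simplices of the barycentric subdivision of $\Delta$. If $w$ is a linear extension of $Q$ then $\Delta(w)\subseteq\Delta(Q)$, and otherwise $\Delta(Q)$ misses the interior of $\Delta(w)$. In particular $\Delta(Q)$ has dimension $n-1$.

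\begin{lemma}\label{simplexlem}
The vertices of $\Delta(Q)$ are the points $b_S$ where $S$ is a connected ideal of $Q$. Hence $\Delta(Q)$ is a simplex if and only if $Q$ is a rooted forest.
\end{lemma}

\begin{proof}
A point $x\in\Delta(Q)$ is a convex combination of the barycenters of the nonempty sets $\{i \mid x_i\ge c\}$ with $c>0$, and these sets are ideals. By \eqref{bary}, $\Delta(Q)$ is therefore the convex hull of the barycenters of the connected ideals. If $S$ is a connected ideal, then the equations $x_i=0$ for $i\notin S$ and $x_i=x_j$ for comparable $i,j\in S$ define a face of $\Delta(Q)$ whose only point is $b_S$. This proves the first statement. The $n$ principal ideals are connected, so $\Delta(Q)$ is a simplex exactly when there are no other connected ideals. Now apply Lemma \ref{forestlem}.
\end{proof}

If $\cQ$ is a poset subdivision, then every permutation $w$ is a linear extension of exactly one member of $\cQ$, which we denote by $Q_w$. Indeed, some cell contains an interior point of $\Delta(w)$, and two distinct cells cannot share a face of dimension $n-1$. Every initial segment of $w$ is an ideal of $Q_w$. A second poset subdivision $\cQ'$ \emph{refines} $\cQ$ if each of its cells lies in a cell of $\cQ$. Equivalently, for every $w$, each relation of $Q_w$ also holds in $Q'_w$. For generalized permutohedra this is refinement of normal fans.

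A \emph{building set} on $[n]$ is a family $B$ of nonempty subsets of $[n]$ such that
\begin{itemize}
\item every singleton belongs to $B$,
\item the union of two intersecting members of $B$ belongs to $B$.
\end{itemize}
We do not require $[n]\in B$. For any $S\subseteq[n]$, the maximal members of $B$ contained in $S$ partition $S$, and we call them the \emph{$B$-components} of $S$. The \emph{nestohedron} of $B$ is the Minkowski sum
$$P_B:=\sum_{I\in B}\Delta_I.$$

For a permutation $w$, let $D_w(w_k)$ be the $B$-component of $\{w_1,\dots,w_k\}$ that contains $w_k$. The next description of the normal fan is known (see \cite{fs}, \cite[Section 7]{po} and \cite[Section 8]{prw}). We include a proof to fix conventions.

\begin{prop}\label{nestprop}
The vertex poset of $P_B$ that has $w$ as a linear extension is the poset $F_w$ in which $i\le j$ if and only if $i\in D_w(j)$. It is a rooted forest.
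\end{prop}

\begin{proof}
Suppose that $j$ precedes $k$ in $w$ and that $D_w(j)$ meets $D_w(k)$. Their union belongs to $B$, so $D_w(j)\subseteq D_w(k)$ by maximality. This shows that the relation $F_w$ is transitive, and that the elements above any given element form a chain. It is antisymmetric because no element of $D_w(j)$ comes after $j$ in $w$. So $F_w$ is a rooted forest with linear extension $w$.

Let $m(I)$ be the element of $I$ that comes last in $w$. A linear functional $x$ with $x_{w_1}<\cdots<x_{w_n}$ is maximized on $P_B$ at the vertex $\sum_{I\in B}e_{m(I)}$. The normal cone at this vertex is the intersection of the normal cones of the summands, so it is defined by $x_i\le x_{m(I)}$ for $i\in I\in B$. The union of the sets $I\in B$ with $m(I)=j$ is $D_w(j)$. Hence this cone is $\sigma_{F_w}$.
\end{proof}

\section{The building set $B(\cQ)$ of a poset subdivision $\cQ$}

Throughout this section $\cQ$ is a poset subdivision. Its members are not assumed to be rooted forests. Define
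$$B(\cQ):=\{S\subseteq[n] \mid S \hbox{ is a connected ideal of some } Q\in\cQ\}.$$
The main point is that the components of an ideal do not depend on the member of $\cQ$ in which they are computed.

\begin{lemma}\label{keylem}
If $S$ is an ideal of both $Q\in\cQ$ and $Q'\in\cQ$, then $S$ has the same components in $Q$ as in $Q'$.
\end{lemma}

\begin{proof}
By symmetry it is enough to show that each component $C$ of $S$ in $Q$ is a union of components of $S$ in $Q'$. We may assume that $C\ne S$. Both $C$ and $S-C$ are ideals of $Q$, so $b_C$ and $b_{S-C}$ lie in $\Delta(Q)$. By \eqref{bary}, $b_S$ lies in the open segment between them. The set $\Delta(Q)\cap\Delta(Q')$ is a face of $\Delta(Q)$ containing $b_S$, so it contains both ends of this segment. Therefore $C$ and $S-C$ are ideals of $Q'$, as required.
\end{proof}

\begin{prop}\label{buildprop}
$B(\cQ)$ is a building set. If $S$ is an ideal of $Q\in\cQ$, then the components of $S$ in $Q$ are the $B(\cQ)$-components of $S$.
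\end{prop}

\begin{proof}
Every $S\subseteq[n]$ is an ideal of some member of $\cQ$, for instance of $Q_w$ where $w$ lists $S$ first. Let $\pi(S)$ be the partition of $S$ into its components in any such member. It is well defined by Lemma \ref{keylem}, and $S\in B(\cQ)$ if and only if $\pi(S)$ has exactly one block. In particular all singletons belong to $B(\cQ)$. We show the following:
\begin{enumerate}
\item every block of $\pi(S)$ belongs to $B(\cQ)$,
\item if $I\in B(\cQ)$ and $I\subseteq S$, then $I$ lies in one block of $\pi(S)$.
\end{enumerate}

Statement (1) holds because a component of an ideal is a connected ideal. For (2), choose a permutation $w$ that lists $I$ first and $S-I$ next. Both $I$ and $S$ are ideals of $Q_w$. By Lemma \ref{keylem}, $I$ is connected in $Q_w$, so it lies in one component of $S$ in $Q_w$.

Now let $I,J\in B(\cQ)$ intersect. By (2), each lies in one block of $\pi(I\cup J)$, and these two blocks must be equal. So $\pi(I\cup J)$ has one block, and $I\cup J\in B(\cQ)$. Thus $B(\cQ)$ is a building set. By (1) and (2), its maximal members contained in $S$ are the blocks of $\pi(S)$.
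\end{proof}

\begin{example}\label{graphex}
Let $P=\sum_{\{i,j\}\in G}\Delta_{\{i,j\}}$ be the zonotope of a graph $G$ on $[n]$. Its vertex posets are the transitive closures of the acyclic orientations of $G$. An ideal of such a poset is connected exactly when it induces a connected subgraph of $G$. Hence the nestohedron of $B(\cQ(P))$ is the graph-associahedron of $G$.
\end{example}

\begin{thm}\label{refinethm}
Let $\cQ$ be a poset subdivision.
\begin{enumerate}
\item For a building set $B$, the subdivision $\cQ(P_B)$ refines $\cQ$ if and only if $B(\cQ)\subseteq B$.
\item A poset $Q\in\cQ$ is a vertex poset of $P_{B(\cQ)}$ if and only if it is a rooted forest.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Leftarrow$: Fix a permutation $w$ and an element $j$. The principal ideal $(Q_w)_{\le j}$ is connected, so it belongs to $B(\cQ)$ and hence to $B$. Its last element in $w$ is $j$, so it is contained in $D_w(j)$. By Proposition \ref{nestprop}, every relation of $Q_w$ holds in $F_w$.

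$\Rightarrow$: Let $S\in B(\cQ)$, and let $w$ list $S$ first. By Lemma \ref{keylem}, $S$ is connected in $Q_w$. Every relation of $Q_w$ holds in $F_w$, so $S$ is a connected ideal of the rooted forest $F_w$. By Lemma \ref{forestlem} we have $S=D_w(j)$ for some $j$, and so $S\in B$.

(2) $\Rightarrow$: This is part of Proposition \ref{nestprop}.

$\Leftarrow$: Let $w$ be a linear extension of the rooted forest $Q$, and define $D_w$ and $F_w$ using the building set $B(\cQ)$. Fix $k$. By Proposition \ref{buildprop}, $D_w(w_k)$ is a component in $Q$ of the ideal $\{w_1,\dots,w_k\}$. It is therefore a connected ideal of $Q$, and it is principal by Lemma \ref{forestlem}. Since $w_k$ is its last element in $w$, we get
$$D_w(w_k)=Q_{\le w_k}.$$
This holds for every $k$, so $Q=F_w$.
\end{proof}

Thus $P_{B(\cQ)}$ gives the coarsest refinement of $\cQ$ by a nestohedron, and the cells that it subdivides are exactly those that are not simplices.

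\begin{proof}[Proof of Theorem \ref{subdivthm}]
Conditions (1) and (2) are equivalent by Lemma \ref{simplexlem}, and (3) implies (1) by Proposition \ref{nestprop}. Assume (1). By Theorem \ref{refinethm}(2) we have $\cQ\subseteq\cQ(P_{B(\cQ)})$. Each permutation extends exactly one member of each of these two sets, so they are equal. This proves (3).

For any building set $B$, the principal ideals of the posets in $\cQ(P_B)$ are the sets $D_w(j)$. These belong to $B$, and every $I\in B$ occurs, namely as $D_w(w_{|I|})$ when $w$ lists $I$ first. So $\cQ(P_B)$ determines $B$.

It remains to see that every triangulation of $\Delta$ refined by the barycentric subdivision comes from a poset subdivision. A maximal simplex $T$ of such a triangulation is a union of simplices $\Delta(w)$, so each facet of $T$ lies in a hyperplane $x_i=0$ or $x_i=x_j$. Define $i\le_Q j$ to mean that $x_i\ge x_j$ on $T$. This is a partial order because $T$ has dimension $n-1$, and $T=\Delta(Q)$.
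\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Theorem \ref{subdivthm} to $\cQ(P)$. The description of $B$ was obtained in the proof above.
\end{proof}

Suppose that $P$ is simple of dimension $n-1$. Then each vertex poset has $n-1$ cover relations, so it is a rooted forest if and only if it has a unique maximal element. Hence $P$ has the normal fan of a nestohedron if and only if every vertex poset has a unique maximal element, and in this case $[n]\in B$.

\section{Two-dimensional faces and examples}

In this section we say that a generalized permutohedron is \emph{nested} if it has the normal fan of a nestohedron.

\subsection{A criterion in terms of two-dimensional faces}

Call a two-dimensional face \emph{special} if it is parallel to a triangle $\Delta_{\{i,j,k\}}$.

\begin{prop}\label{faceprop}
A generalized permutohedron $P$ is nested if and only if the normal fan of each special face refines that of the parallel triangle $\Delta_{\{i,j,k\}}$.
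\end{prop}

\begin{proof}
Let $P^x$ be the face of $P$ that maximizes a functional $x$, and let $v$ be a vertex of $P^x$. The normal cone of $P^x$ at $v$ is $\sigma_{Q_v}+\R x$, which is defined by those inequalities of $\sigma_{Q_v}$ that are tight at $x$. So the vertex poset $R$ of $v$ in $P^x$ consists of the relations $a\le_{Q_v}b$ for which $x_a=x_b$. The lineality space of $\sigma_R$ consists of the vectors that are constant on the components of $R$. Hence $P^x$ is a special face parallel to $\Delta_{\{i,j,k\}}$ exactly when the components of $R$ are $\{i,j,k\}$ and singletons. In that case $\sigma_R$ lies in a normal cone of $\Delta_{\{i,j,k\}}$ if and only if $\{i,j,k\}$ has a greatest element in $R$.

$\Rightarrow$: If $Q_v$ is a rooted forest then so is $R$, by Lemma \ref{forestlem}(2). Its component $\{i,j,k\}$ then has a greatest element by Lemma \ref{forestlem}(3).

$\Leftarrow$: Suppose that $P$ is not nested. By Theorem \ref{mainthm}, some vertex poset $Q=Q_v$ has an element $i$ covered by distinct elements $j$ and $k$. Let $A=Q_{\le j}\cup Q_{\le k}$. The elements $j,k$ are maximal in $A$, and they are the only elements of $A$ strictly above $i$. So $A-\{i,j,k\}$ is an ideal, and $Q$ has a linear extension $w$ in which $i,j,k$ are consecutive. Choose $x$ weakly increasing along $w$, with $x_i=x_j=x_k$ as its only ties. Then $v\in P^x$, and the only strict relations of $R$ are $i<j$ and $i<k$. Thus $P^x$ is a special face that fails the condition.
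\end{proof}

Simplicity of $P$ is not assumed in Proposition \ref{faceprop}. It is a consequence of the condition on special faces.

\subsection{Minkowski sums of simplices}

A sum of simplices $\Delta_I$ can be nested even when the sets $I$ are far from forming a building set. The permutohedron, which is the zonotope of the complete graph, is an example.

\begin{cor}
Let $H$ be a family of nonempty subsets of $[n]$. Then $\sum_{I\in H}\Delta_I$ is nested if and only if, for all intersecting $I,J\in H$ and all $j\in I-J$ and $k\in J-I$, there is some $K\in H$ with $\{j,k\}\subseteq K\subseteq I\cup J$.
\end{cor}

\begin{proof}
The face that maximizes $x$ is $\sum_{I\in H}\Delta_{I^x}$, where $I^x$ is the subset of $I$ on which $x$ is largest. Suppose this face is special and parallel to $\Delta_{\{i,j,k\}}$. Then every $I^x$ is a singleton or a subset of $\{i,j,k\}$. If $\{i,j,k\}$ occurs among the $I^x$, or all three of its two-element subsets occur, then the normal fan of the face refines that of the triangle. Otherwise exactly two of these two-element subsets occur, the face is a parallelogram, and its normal fan does not refine that of the triangle. By Proposition \ref{faceprop}, the sum therefore fails to be nested exactly when there are $x$, distinct $i,j,k$, and $I,J\in H$ such that
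$$I^x=\{i,j\},\qquad J^x=\{i,k\},\qquad \{j,k\}\not\subseteq K^x \hbox{ for all } K\in H,$$
and the face is two-dimensional.

Given such data, we have $j\in I-J$ and $k\in J-I$, and $x_j=x_k$ is the largest value of $x$ on $I\cup J$. So no $K\in H$ satisfies $\{j,k\}\subseteq K\subseteq I\cup J$.

Conversely, suppose that the condition fails for $I,J,j,k$, and let $i\in I\cap J$. Choose $x$ to be zero on $\{i,j,k\}$, negative on the rest of $I\cup J$, and positive outside $I\cup J$, with distinct nonzero coordinates. Then $I^x=\{i,j\}$ and $J^x=\{i,k\}$, and the face is two-dimensional. Any $K$ with $\{j,k\}\subseteq K^x$ would lie in $I\cup J$, so there is no such $K$ in $H$.
\end{proof}

\subsection{Sharpness}

The first example shows that the conclusion of Theorem \ref{mainthm} has to be stated in terms of normal fans.

\begin{example}
Let $P=\Delta_{\{1,2\}}+\Delta_{\{1,3\}}+\Delta_{\{2,3\}}+(-\Delta_{\{1,2,3\}})$. This is a hexagon whose vertex posets are the six chains, so it is nested. The edge of $P$ that maximizes the third coordinate is twice as long as the edge that minimizes it. In a sum $\sum_I y_I\Delta_I$ with all $y_I\ge0$, the first of these edges is never longer than the second. So $P$ is not a translate of such a sum.
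\end{example}

For polytopes that are not simple, unique maximal elements are not enough.

\begin{example}
Every vertex poset of $\Delta_{\{1,2\}}+\Delta_{\{2,3\}}+\Delta_{\{1,2,3,4\}}$ has a unique maximal element, because of the last summand. One of them has the cover relations $2<1$, $2<3$, $1<4$ and $3<4$. So this polytope is not nested.
\end{example}

Finally, in Theorem \ref{subdivthm} the cells must meet in faces. Disjoint interiors do not suffice.

\begin{example}
Let $\cQ$ consist of the rooted tree on $[4]$ in which $4$ covers $1$, $2$ and $3$, together with the eighteen chains whose greatest element is not $4$. Every permutation extends exactly one member of $\cQ$, so the simplices $\Delta(Q)$ cover $\Delta$ and have disjoint interiors. The set $\{1,2\}$ is a disconnected ideal of the tree and a connected ideal of the chain $1<2<4<3$. By Lemma \ref{keylem}, $\cQ$ is not a poset subdivision, and so it is not the set of vertex posets of a nestohedron.
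\end{example}

\end{document}
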